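\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Mbar}{\overline{\mathbb{M}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\title[Nonlocal loss of first homotopy: a short proof]{A short proof of nonlocal loss of first homotopy in Peano continua}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Brazas and Fischer found a Peano continuum $\M\subseteq\R^3$ whose fundamental group has uncountably many elements that no polyhedral approximation detects, although the loss can be traced neither to a point nor to a path. We give a short proof of their theorem. The cancellation theory for reduced paths in the original argument is replaced by one explicit map from the infinite cyclic cover of $\M$ to a finite graph.
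\end{abstract}

\maketitle

\section{Introduction}

\noindent A Peano continuum $X$ can be studied through the nerves of its finite open covers. If $X$ is one-dimensional, then these nerves detect every nontrivial element of its fundamental group \cite{CF,EK}. From dimension two on, an essential loop may become inessential in all of them. There are two local ways for this to happen (cf.~\cite{BFi2020,FRVZ}):

\begin{itemize}
\item[(1)] {\em At a point:} One nontrivial element is a product of path-conjugates of loops in $U$, however small a neighborhood $U$ of the point we take.
\item[(2)] {\em Along a path:} Some essential loop is a uniform limit of inessential loops.
\end{itemize}

Brazas and Fischer \cite{BFi2025} showed that these are not the only ways. Their example is the mapping torus $\M$ of a shift map $f$ on the dyadic arc space $\D$. The nerves of $\M$ miss uncountably many elements of its fundamental group, yet neither (1) nor (2) occurs. We give a new proof of this result, for the same space (Theorem~\ref{main}).

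Most of the work in \cite{BFi2025} goes into ruling out (1). There, the products of path-conjugates of loops in $U$ are characterized, for one-dimensional spaces, by cancellation patterns on their reduced representatives. The characterization rests on a long recursive procedure adapted from Eda and Fischer \cite{EF}, and the patterns are then lifted through $f$.

We do not describe these products at all. Instead, we write down a map that kills all loops near the given point, but not the given element. An essential loop in $\D$ is detected by its passages through finitely many semicircles. The iterates of $f$ break each semicircle into an ever finer chain, but they never move its two ends. So a passage through the chain can be recorded right next to one end, and we are free to choose the end that is farther from the given point. This yields a map from the infinite cyclic cover of $\M$ to a finite graph (Proposition~\ref{key}). The same map shows that $\pi_1(\D)$ injects into $\pi_1(\M)$ and rules out (2).

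From \cite{BFi2025} we keep the passage to the cover, the approximation of $\D$ by finite graphs, and the ideas behind the two easier steps: iterating $f$ pushes $\D$ toward an arc, and nearby loops have nearby lifts. No result of that paper is assumed. Apart from textbook material, we use only the fact about one-dimensional spaces mentioned above (Theorem~\ref{onedim}), which \cite{BFi2025} uses as well. In \S\ref{compare}, we relate the outcome to other separation properties of fundamental groups.

\section{Polyhedral approximations}

\noindent Let $X$ be a Peano continuum with basepoint $x_0$. The barycentric maps from $X$ to the nerves of its finite open covers induce a homomorphism
\[\Phi_{X,x_0}:\pi_1(X,x_0)\rightarrow\check{\pi}_1(X,x_0)\]
to the first \v{C}ech homotopy group. Its kernel consists of the elements that are killed by every map from $X$ to a finite polyhedron \cite{MS}. All maps are continuous, and a loop is {\em essential} if it is not null-homotopic.

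\begin{theorem}[Eda--Kawamura \cite{EK}; see also \cite{CF}]\label{onedim}
If $X$ is a one-dimensional Peano continuum, then $\Phi_{X,x_0}$ is injective for every $x_0\in X$. That is, every essential loop in $X$ remains essential under some map from $X$ to a finite polyhedron.
\end{theorem}

\begin{remark}\label{close}
Sufficiently close maps into a finite polyhedron $P$ are homotopic. Hence, if maps $u_i:Y\rightarrow P$ converge uniformly to $u$, then $u_i\simeq u$ for all large $i$.
\end{remark}

\begin{definition}
For a path-connected subset $U\subseteq X$, the subgroup $\pi(U)\leqslant\pi_1(X,x_0)$ is generated by the classes $[\alpha\cdot\beta\cdot\alpha^-]$, where $\alpha$ is a path from $x_0$ to a point of $U$, $\alpha^-$ is its reverse, and $\beta$ is a loop in $U$ based at $\alpha(1)$.
\end{definition}

We give the loop space $\Omega(X,x_0)$ the compact-open topology, which is metrized by the uniform distance, and we give $\pi_1(X,x_0)$ the quotient topology. Concatenation with a fixed loop is continuous, so the translations of $\pi_1(X,x_0)$ are homeomorphisms. In particular, $\pi_1(X,x_0)$ is T$_1$ if and only if no essential loop at $x_0$ is a uniform limit of inessential loops at $x_0$. Since $X$ is path connected and locally path connected, this says exactly that (2) does not occur.

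Here is the result to be proved. The spaces $\D\subseteq\M$ and their basepoint $d_0$ are defined in \S\ref{shift} and \S\ref{torus}.

\begin{theorem}[Brazas--Fischer \cite{BFi2025}]\label{main}
The space $\M$ is a two-dimensional Peano continuum that embeds in $\R^3$, and it has the following properties.
\begin{itemize}
\item[(a)] The inclusion $\iota:\D\hookrightarrow\M$ embeds the uncountable group $\pi_1(\D,d_0)$ in $\ker\Phi_{\M,d_0}$.
\item[(b)] For every $p\in\M$ and every $1\neq g\in\pi_1(\M,d_0)$, there is a path-connected open neighborhood $W$ of $p$ with $g\notin\pi(W)$.
\item[(c)] $\pi_1(\M,d_0)$ is T$_1$.
\end{itemize}
\end{theorem}

The four assertions are Lemma~\ref{peano} and Theorems~\ref{kernel}, \ref{point} and~\ref{path}.

\section{The dyadic arc space $\D$ and its shift map}\label{shift}

\noindent Let $B=[0,1]\times\{0\}\subseteq\R^2$. For $n\in\N=\{1,2,\dots\}$, divide $B$ into $2^{n-1}$ equal segments. The upper semicircles with these segments as diameters are the semicircles of {\em level} $n$. They have width $2^{1-n}$ and height $2^{-n}$. The {\em dyadic arc space} $\D$ (see \cite{BFiTest}) is the union of $B$ and the semicircles of all levels, with basepoint $d_0=(0,0)$. It is a one-dimensional Peano continuum. Distinct semicircles meet only in $B$, and a semicircle without its endpoints is open in $\D$. We write $x(z)$ and $y(z)$ for the coordinates of $z\in\D$.

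The {\em shift map} $f:\D\rightarrow\D$ fixes $B$ pointwise and moves each point of a semicircle of level $n$ straight down to a semicircle of level $n+1$. Thus
\[x\circ f=x,\]
and if $A$ is a semicircle of level $n$, then $f^k(A)$ is the chain of $2^k$ semicircles of level $n+k$ that joins the endpoints of $A$. The iterates $f^k$ converge uniformly to the vertical retraction $r:\D\rightarrow B$.

Let $c_n:\D\rightarrow R_n$ be the quotient map that collapses $B$ and all semicircles of level greater than $n$ to a single point $\ast$. Then $R_n$ is a finite wedge of circles, with one circle for each semicircle of level at most $n$.

\begin{lemma}\label{rose}
If $\gamma$ is an essential loop in $\D$, then $c_n\circ\gamma$ is essential for some $n$.
\end{lemma}

\begin{proof}
Let $E_n$ be the finite graph formed by $B$ and the semicircles of level at most $n$. Let $r_n:\D\rightarrow E_n$ be the retraction that projects all other semicircles vertically to $B$. Then $r_n\rightarrow \mathrm{id}_{\D}$ uniformly. By Theorem~\ref{onedim}, there is a map $\varphi$ from $\D$ to a finite polyhedron such that $\varphi\circ\gamma$ is essential. By Remark~\ref{close}, $\varphi\circ r_n\circ\gamma$ is essential for large $n$, and then $r_n\circ\gamma$ is essential in $E_n$. Finally, $c_n$ is the composition of $r_n$ with the homotopy equivalence $E_n\rightarrow E_n/B=R_n$.
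\end{proof}

\section{Maps from the telescope of $f$ to finite graphs}

\noindent The {\em mapping telescope} of $f$ is the quotient space
\[\Mbar=(\D\times[0,1]\times\Z)/\mathord{\sim},\qquad\text{where }(z,1,k)\sim(f(z),0,k+1).\]
Let $\D_k$ denote the image of $\D\times\{0\}\times\{k\}$, and identify $\D$ with $\D_0$. Since $x\circ f=x$, the formula $x(z,t,k)=x(z)$ defines a map $x:\Mbar\rightarrow[0,1]$. It is invariant under the homeomorphism $T(z,t,k)=(z,t,k+1)$. For $a\in[0,1]$ and $\epsilon>0$, consider the {\em slab}
\[S(a,\epsilon)=\{w\in\Mbar\mid |x(w)-a|<\epsilon\}.\]

\begin{proposition}\label{key}
Let $n\in\N$, $a\in[0,1]$ and $\epsilon=2^{-n-1}$. Then there is a map $\rho:\Mbar\rightarrow R_n$ that is constant on $S(a,\epsilon)$ and whose restriction to $\D$ is homotopic to $c_n$.
\end{proposition}

\begin{proof}
Let $\mathcal A$ be the finite set of semicircles of level at most $n$. Each $A\in\mathcal A$ has width at least $4\epsilon$, so it has an endpoint $(b_A,0)$ with
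\[|b_A-a|\geqslant2\epsilon.\]
Let $\lambda_A:[0,\infty)\rightarrow R_n$ run once around the circle $c_n(A)$ during $[0,\epsilon]$, and stay at $\ast$ afterwards. We choose the direction that corresponds to traversing $A$ from $(b_A,0)$ to its other endpoint.

For $k\geqslant0$, the chains $f^k(A)$ with $A\in\mathcal A$ make up the semicircles of levels $k+1,\dots,k+n$. Let $Z_k$ be the union of $B$ and the semicircles of all other levels. These finitely many closed sets cover $\D$, and any two of them meet only in $B$. Put
\[
\rho(z,t,k)=\begin{cases}
\lambda_A\big(2^{k+t}\,|x(z)-b_A|\big)&\text{if }z\in f^k(A),\ A\in\mathcal A,\\
\ast&\text{if }z\in Z_k.
\end{cases}
\]
The value in the first line can differ from $\ast$ only if
\begin{equation}\label{support}
0<|x(z)-b_A|<2^{-k}\epsilon.
\end{equation}
The chain $f^k(A)$ starts at $(b_A,0)$, and its semicircles are wider than $2^{-k}\epsilon$. So no point of $f^k(A)\cap B$ satisfies \eqref{support}. Therefore the formulas agree on overlaps, and $\rho$ is continuous on $\D\times[0,1]\times\{k\}$. The map $f$ preserves $x$, sends $f^k(A)$ to $f^{k+1}(A)$, and sends $Z_k$ into $Z_{k+1}$. Hence
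\[\rho(z,1,k)=\rho(f(z),0,k+1).\]
For $k<0$, put $\rho(z,t,k)=\rho(f^{|k|}(z),0,0)$. The last displayed identity then holds for all $k\in\Z$, and so we have a map $\rho:\Mbar\rightarrow R_n$.

Condition \eqref{support} implies $|x(z)-a|>\epsilon$. Thus $\rho=\ast$ on the part of $S(a,\epsilon)$ where $k\geqslant0$. Since $x\circ f=x$, the same holds where $k<0$.

Lastly, $\rho|_{\D}$ agrees with $c_n$ on $Z_0$, and on each of the finitely many arcs $A\in\mathcal A$ it is a reparametrization of $c_n|_A$ with a pause. Hence $\rho|_{\D}\simeq c_n$.
\end{proof}

\begin{corollary}\label{detect}\mbox{}
\begin{itemize}
\item[(a)] Every essential loop in $\D$ is essential in $\Mbar$.
\item[(b)] Let $\alpha$ be an essential loop in $\Mbar$ and let $a\in[0,1]$. Then there are an $\epsilon>0$ and a map $\rho$ from $\Mbar$ to a finite graph such that $\rho$ is constant on $S(a,\epsilon)$ and $\rho\circ\alpha$ is essential.
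\end{itemize}
\end{corollary}

\begin{proof}
Let $\gamma$ be an essential loop in $\D$. Choose $n$ by Lemma~\ref{rose}, and then $\rho$ by Proposition~\ref{key}. Then $\rho\circ\gamma$ is essential. This proves (a), and it proves (b) for loops in $\D$.

An arbitrary loop $\alpha$ in $\Mbar$ lies in finitely many consecutive mapping cylinders of the telescope. Sliding along them, we homotope $\alpha$ freely into some $\D_k$. So, if $\alpha$ is essential, then $T^{-k}\circ\alpha$ is freely homotopic to an essential loop $\gamma$ in $\D$. Take $\rho$ for $\gamma$ as above. Since $T$ preserves slabs, $\rho\circ T^{-k}$ is the required map for $\alpha$.
\end{proof}

\section{The mapping torus $\M$}\label{torus}

\noindent Let $\M$ be the quotient of $\D\times[0,1]$ by $(z,1)\sim(f(z),0)$, with quotient map $q$. We regard $\D$ as a subspace by means of $\iota(z)=q(z,0)$. The formulas $x(q(z,t))=x(z)$ and $\theta(q(z,t))=t+\Z$ define maps $x:\M\rightarrow[0,1]$ and $\theta:\M\rightarrow\R/\Z$.

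\begin{lemma}\label{peano}
$\M$ is a two-dimensional Peano continuum that embeds in $\R^3$.
\end{lemma}

\begin{proof}
Define $F:\D\times[0,1]\rightarrow\R\times\mathbb{C}=\R^3$ by
\[F(z,t)=\Big(x(z),\ \big(1+(1-t)\,y(z)+t\,y(f(z))\big)e^{2\pi it}\Big).\]
Then $F(z,1)=F(f(z),0)$. On each vertical line, $y(f(z))$ is a nondecreasing function of $y(z)$, so $F$ is injective on $\D\times[0,1)$. Hence $F$ induces an embedding of the compact space $\M$. As a metrizable image of $\D\times[0,1]$, the space $\M$ is a Peano continuum. The image of $F$ contains an annulus. It has empty interior, because vertical lines meet $\D$ in countable sets. So it has dimension two \cite[Chapter~IV]{HW}.
\end{proof}

The assignment $(z,t,k)\mapsto(q(z,t),k+t)$ identifies $\Mbar$ with
\[\{(p,s)\in\M\times\R\mid\theta(p)=s+\Z\}.\]
Thus $h:\Mbar\rightarrow\M$, $h(z,t,k)=q(z,t)$, is the covering projection pulled back from $\R\rightarrow\R/\Z$ along $\theta$, and $x\circ h=x$. We base $\Mbar$ at $d_0\in\D_0$. For a map $\rho$ from $\Mbar$ to a finite graph, put
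\[N_\rho=h_\#(\ker\rho_\#)\leqslant\pi_1(\M,d_0).\]
Since $h_\#$ is injective, $[\alpha]\in N_\rho$ if and only if the lift $\overline{\alpha}$ of $\alpha$ at $d_0$ is a loop and $\rho\circ\overline{\alpha}$ is inessential.

\begin{lemma}\label{separate}
Let $1\neq g\in\pi_1(\M,d_0)$ and $a\in[0,1]$. Then $g\notin N_\rho$ for some map $\rho$ from $\Mbar$ to a finite graph that is constant on a slab $S(a,\epsilon)$.
\end{lemma}

\begin{proof}
Let $g=[\alpha]$. If $\overline{\alpha}$ is not a loop, take $\rho$ to be constant. Otherwise $\overline{\alpha}$ is an essential loop, and Corollary~\ref{detect}(b) applies.
\end{proof}

\begin{theorem}\label{kernel}
The homomorphism $\iota_\#:\pi_1(\D,d_0)\rightarrow\pi_1(\M,d_0)$ is injective. Its image is uncountable and lies in $\ker\Phi_{\M,d_0}$.
\end{theorem}

\begin{proof}
Injectivity follows from Corollary~\ref{detect}(a) and the injectivity of $h_\#$.

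Let $A_n$ be the semicircle of level $n$ that contains $d_0$. Let $\ell_n$ be the loop that leaves $d_0$ along $A_n$ and returns along $B$. These loops shrink to $d_0$, so for each infinite $J\subseteq\N$ we can concatenate the $\ell_n$ with $n\in J$ to a loop $\gamma_J$. The loop $c_n\circ\gamma_J$ winds once around the circle $c_n(A_n)$ if $n\in J$, and zero times otherwise. So the classes $[\gamma_J]$ are distinct, and $\pi_1(\D,d_0)$ is uncountable.

Let $\varphi$ be a map from $\M$ to a finite polyhedron. The quotient map $q$ is a homotopy from $\iota$ to $\iota\circ f$. Together with Remark~\ref{close}, this gives
\[\varphi\circ\iota\ \simeq\ \varphi\circ\iota\circ f^k\ \simeq\ \varphi\circ\iota\circ r\]
for large $k$. The last map factors through the arc $B$. Hence $\varphi$ kills the image of $\iota_\#$.
\end{proof}

\begin{theorem}\label{point}
Let $p\in\M$ and $1\neq g\in\pi_1(\M,d_0)$. Then $g\notin\pi(W)$ for some path-connected open neighborhood $W$ of $p$.
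\end{theorem}

\begin{proof}
Apply Lemma~\ref{separate} with $a=x(p)$ to obtain $\rho$ and $\epsilon$. Choose a path-connected open neighborhood $W$ of $p$ so small that $\theta(W)\neq\R/\Z$ and $|x-a|<\epsilon$ on $W$. Then every lift of a loop in $W$ is a loop in $S(a,\epsilon)$. So a generator $[\alpha\cdot\beta\cdot\alpha^-]$ of $\pi(W)$ lifts to a loop $\overline{\alpha}\cdot\overline{\beta}\cdot\overline{\alpha}^{\,-}$ with $\rho\circ\overline{\beta}$ constant. Hence $\pi(W)\leqslant N_\rho$, while $g\notin N_\rho$.
\end{proof}

\begin{corollary}\label{intersection}
If $U_1,U_2,\dots$ are path-connected neighborhoods of $p\in\M$ whose diameters tend to zero, then $\bigcap_{i\in\N}\pi(U_i)=1$.
\end{corollary}

\begin{proof}
Every neighborhood $W$ of $p$ contains some $U_i$.
\end{proof}

\begin{theorem}\label{path}
Each subgroup $N_\rho$ is open and closed in $\pi_1(\M,d_0)$. Consequently, $\pi_1(\M,d_0)$ is T$_1$, and even Hausdorff.
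\end{theorem}

\begin{proof}
Suppose $\alpha_i\rightarrow\alpha$ in $\Omega(\M,d_0)$. The lifts of $\theta\circ\alpha_i$ to $\R$ that start at $0$ converge uniformly to the corresponding lift of $\theta\circ\alpha$. So $\overline{\alpha}_i\rightarrow\overline{\alpha}$ uniformly, within a compact part of $\Mbar\subseteq\M\times\R$. For large $i$, it follows that $\overline{\alpha}_i(1)=\overline{\alpha}(1)$. If this common endpoint is $d_0$, then the loops $\rho\circ\overline{\alpha}_i$ and $\rho\circ\overline{\alpha}$ are homotopic for large $i$, by Remark~\ref{close}. Thus, for large $i$, we have $[\alpha_i]\in N_\rho$ if and only if $[\alpha]\in N_\rho$. So the preimage of $N_\rho$ in $\Omega(\M,d_0)$ is open and closed, and the first claim follows.

If $g\neq g'$, then Lemma~\ref{separate} provides a $\rho$ with $g^{-1}g'\notin N_\rho$. The open and closed set $gN_\rho$ contains $g$ but not $g'$.
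\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Comparison with other separation properties}\label{compare}

\noindent In the terminology of \cite{BFi2025}, Theorem~\ref{point} says that $\M$ is {\em completely homotopically Hausdorff}. For locally path-connected spaces, the T$_1$ axiom for the fundamental group is equivalent to the {\em homotopically path Hausdorff} property of \cite{FRVZ}; see \cite{BFa2015}. For Peano continua, $\ker\Phi_{X,x_0}$ is the {\em Spanier group} \cite{BFa2014}. So we recover the conclusion of \cite{BFi2025} that these two properties, even together, do not force the Spanier group of a Peano continuum to be trivial.

\begin{remark}
The mapping torus of the shift on the Hawaiian earring also has undetectable elements, but it fails at a point \cite{BFi2020}. There the iterates of the shift shrink each circle to the basepoint, and no choice like that of $b_A$ is available.
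\end{remark}

\begin{remark}
Brazas and Fabel \cite{BFa2015} proved that, for a Peano continuum $X$, the homomorphism $\Phi_{X,x_0}$ is injective if and only if the open {\em normal} subgroups of $\pi_1(X,x_0)$ intersect trivially. They asked whether $\pi_1(X,x_0)$ can be Hausdorff when $\Phi_{X,x_0}$ is not injective. By Theorems~\ref{kernel} and~\ref{path}, this happens for $\M$. In fact, the open subgroups $N_\rho$ intersect trivially, so the word ``normal'' cannot be dropped from their criterion. Only the T$_1$ axiom is stated in \cite{BFi2025}, although the argument given there can be adapted to yield this stronger conclusion.
\end{remark}

The characterization of $\pi(U)$ in \cite{BFi2025} applies to all path-connected one-dimensional separable metric spaces and is of independent interest. Our argument bypasses it and does not reprove it.

\end{document}
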